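# Conditioned linear diffusions beyond the cut-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear diffusions are the basic solvable models of nonequilibrium fluctuations. Rare values of their quadratic and current-type observables are produced by an effective linear diffusion, as long as boundary terms do not cut off the generating function. Beyond the cut-off the rate function has a linear branch, and it has been an open question whether an effective process exists there. We show that it does, in any dimension and for possibly degenerate noise. Conditioned on an exact value in the linear branch, the process on $[0,T]$ is close in total variation to the stationary effective diffusion at the cut-off, plus explicit boundary layers of height of order $\sqrt T$ and width of order $\ln T$. We find the exact rate of this approximation, its crossover at the start of the branch, and the prefactor of the density. Below the cut-off, the same approximation fails on every macroscopic time window. We apply the results to entropy production and to the power injected into an underdamped oscillator.

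## I. Introduction

Linear stochastic differential equations (SDEs) describe trapped colloids, noisy circuits and networks of oscillators coupled to heat baths. The work, heat and entropy exchanged by these systems are quadratic functionals of the path. For a time average $A_T$ of this kind, one wants to know how unlikely a value $A_T=a$ is and which paths produce it.

The second question is usually answered by an effective process, obtained from the dominant eigenfunction of a tilted generator and equivalent to the conditioned process on the logarithmic scale [1,2]. For linear SDEs with nondegenerate noise, du Buisson and Touchette [3] obtained this process and the scaled cumulant generating function (SCGF) from a Riccati equation. Their construction stops where boundary terms cut off the SCGF and the rate function becomes linear. They leave open what the effective process is in that regime, and whether there is one.

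Linear branches are common [4,5], and the corresponding large deviation principles have been proved for harmonic networks [6], Gauss–Markov chains [7] and the entropy production of nonlinear diffusions [8]. The Riccati method also extends to degenerate noise [6,9]. Prefactors and crossovers are known for particular models [10–12]. Less is known about paths. Farago [4] attributed a linear branch to energetic initial conditions, and simulations show jumps of order $\sqrt T$ at the ends of the time interval [13,14]. Schmidt [15] proved total variation convergence to a ground-state diffusion on fixed time intervals, in a regime without cut-off. We know of no previous determination of the conditioned path distribution in a linear branch.

Here we determine it for quadratic and current-type observables with arbitrary quadratic boundary terms. Let $\bar a$ be the start of the branch. For all $a>\bar a$, the bulk of the path follows one and the same effective diffusion, whose typical value is $\bar a$. The excess $T(a-\bar a)$ is carried by boundary layers with an explicit shape and a random direction. The approximation holds in total variation on all of $[0,T]$ except for a time of order $\ln T$. The effective process is therefore more accurate beyond the cut-off than below it, where total variation equivalence holds only on windows of length $o(T)$.

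The mechanism is analogous to the theorem of Armendáriz and Loulakis [16] for heavy-tailed sums, in which one summand absorbs the constraint and frees the others. The link between linear branches and isolated eigenvalues of Gaussian quadratic forms is due to Bercu, Gamboa and Rouault [17]. Our derivation rests on an exact factorization of the path distribution that remains valid at the cut-off.

## II. Model and large deviations

### A. Linear SDEs

We consider
$$dX(t)=-MX(t)\,dt+\sigma\,dW(t),\qquad X(t)\in\mathbb R^n. \tag{1}$$
The matrix $M$ is assumed *stable*, meaning that its eigenvalues have positive real parts. The noise is assumed *controllable*, meaning that the columns of $\sigma,M\sigma,\dots,M^{n-1}\sigma$ span $\mathbb R^n$. The diffusion matrix $D=\sigma\sigma^{\mathsf T}$ may be singular. The initial state is either a fixed point $x_0$ or a centered Gaussian vector with covariance $C_0>0$.

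### B. Observables

For a time interval $J$, let
$$S_J=\int_J\langle X,QX\rangle\,dt+\int_J\langle\Gamma X,\circ\,dX\rangle,$$
with $Q$ symmetric and $\Gamma$ antisymmetric. The observable is $A_T=S/T$, where
$$S=S_{[0,T]}+\langle X(0),U_0X(0)\rangle+\langle X(T),U_1X(T)\rangle \tag{2}$$
and $U_0,U_1$ are symmetric. This includes the quadratic and current-type observables of [3], since a symmetric part $\Gamma^+$ in the current integrates to $U_1=-U_0=\Gamma^+/2$. We exclude the case where $S_J$ is itself a pure boundary term.

We read the stochastic integral as an almost sure limit of Riemann sums along a fixed sequence of partitions. Then, simultaneously for all continuous, piecewise $C^1$ paths $\phi$,
$$S(X+\phi)=S(X)+2S(X,\phi)+S(\phi),$$
where integration by parts gives
$$S(X,\phi)=\int_0^T\!\big[\langle X,Q\phi\rangle+\langle\Gamma X,\dot\phi\rangle\big]dt+\tfrac12\big[\langle\Gamma\phi,X\rangle\big]_0^T+\langle X(0),U_0\phi(0)\rangle+\langle X(T),U_1\phi(T)\rangle. \tag{3}$$

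### C. Large deviation functions

The Riccati equations of [3] can be written together as
$$G_k^{\mathsf T}DG_k-M^{\mathsf T}G_k-G_k^{\mathsf T}M+2kQ=0,\qquad G_k=2B_k+k\Gamma, \tag{4}$$
with $B_k$ symmetric. We call $k$ *admissible* if there is a solution for which $M_k=M-DG_k$ is stable. This solution is unique, because the difference of two such solutions solves a homogeneous Sylvester equation with stable coefficients. By the implicit function theorem, the admissible set is open and $B_k$ is analytic on it. We put
$$\lambda(k)=\operatorname{Tr}(DB_k),\qquad M_kC_k+C_kM_k^{\mathsf T}=D. \tag{5}$$
Feedback preserves controllability, so $C_k>0$.

The two ends of the path are governed by the matrices (compare [3,6,7])
$$\mathcal B_k^{\rm in}=C_0^{-1}-2B_k-2kU_0,\qquad \mathcal B_k^{\rm fin}=C_k^{-1}+2B_k-2kU_1. \tag{6}$$
Here $C_0$ always denotes the initial covariance; the solution of (5) at $k=0$ is written $C$. We write the endpoints $(X(0),X(T))$ as $z_0+z$, with $z$ in a space $\mathcal Z$:

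- For a fixed start, $z_0=(x_0,0)$, $\mathcal Z=\{0\}\times\mathbb R^n$ and $\mathcal B_k=\mathcal B_k^{\rm fin}$.
- For a Gaussian start, $z_0=0$, $\mathcal Z=\mathbb R^{2n}$ and $\mathcal B_k=\operatorname{diag}(\mathcal B_k^{\rm in},\mathcal B_k^{\rm fin})$.

An admissible $k$ is *regular* if $\mathcal B_k>0$, and $\lambda(k)$ is then the SCGF. An admissible $k>0$ is a *cut-off* if $\mathcal B_k$ is positive semidefinite and singular. Negative cut-offs are treated by changing the sign of $A_T$.

### D. Effective process

For admissible $k$, the effective process is (1) with $M$ replaced by $M_k$. Its stationary version is denoted by $\bar Y$, its stationary density by $p_k^*$, and its transition density by $p_t$. The time reversal of $\bar Y$ has the drift matrix
$$\hat M_k=C_kM_k^{\mathsf T}C_k^{-1}=DC_k^{-1}-M_k.$$

Girsanov's theorem, which holds for drifts of linear growth [18], combines with (4) to relate the original and effective distributions of paths started at $x$:
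$$\frac{dP_x}{dP_x^k}=\exp\big[-kS_{[0,T]}+T\lambda(k)+\langle x,B_kx\rangle-\langle X(T),B_kX(T)\rangle\big]. \tag{7}$$
For a smooth path with $\dot\phi=-M\phi+\sigma\rho$, completing the square gives the deterministic counterpart
$$\tfrac12\int_s^t|\rho|^2-kS_{[s,t]}(\phi)=\tfrac12\int_s^t|\rho-\sigma^{\mathsf T}G_k\phi|^2+\big[\langle\phi,B_k\phi\rangle\big]_s^t. \tag{8}$$

Differentiating (4) gives $M_k^{\mathsf T}G_k'+G_k'^{\mathsf T}M_k=2Q$. Combining this with (4), differentiating once more, and taking traces against $C_k$, we obtain
$$k\lambda'-\lambda=\tfrac12\,\mathbb E|\sigma^{\mathsf T}G_k\bar Y|^2,\qquad \lambda''=\mathbb E|\sigma^{\mathsf T}G_k'\bar Y|^2. \tag{9}$$
If $\lambda''=0$, then $\sigma^{\mathsf T}G_k'=0$ and $\langle G_k'X,\circ\,dX\rangle=-\langle X,QX\rangle dt$, which makes $S_J$ a boundary term. Hence $\lambda''>0$ under our assumptions.

Below, $c$ and $K$ are positive constants that may change from line to line and do not depend on the lengths of time intervals. The number $\nu>0$ is smaller than the real part of every eigenvalue of $M_k$, and $g$ is a standard normal variable. We write $P_{T,a}$ for the distribution of the path given $A_T=a$, and $d_{\rm TV}(P,P')=\sup_E|P(E)-P'(E)|$.

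## III. Main results

We first factorize the path distribution and estimate the fluctuations of $S$ in the effective process. These two steps give the conditioned process beyond the cut-off (Result 1), the density (Result 2), and the structure of the bulk and layers (Result 3). The regular regime is treated last.

### A. Factorization of the path distribution

Fix an admissible $k$ and $1\le L\le T/2$, and let $J=[L,T-L]$. By a *bridge* we mean the effective process conditioned on its values at both ends of an interval.

For $z=(x,y)$, define the path $\Phi z$ in three pieces. It is the mean of the bridge from $x$ to $0$ on $[0,L]$, it vanishes on $J$, and it is the mean of the bridge from $0$ to $y$ on $[T-L,T]$. Gaussian conditioning gives, for $t\le L$,
$$\Phi z(t)=\big[e^{-M_kt}-e^{-\hat M_k(L-t)}e^{-M_kL}\big]\big[1-e^{-\hat M_kL}e^{-M_kL}\big]^{-1}x.$$
The same formula gives $\Phi z(T-t)$, with $y$ in place of $x$ and with $M_k$ and $\hat M_k$ exchanged. Setting $\Lambda_t=\operatorname{diag}(e^{-M_kt},e^{-\hat M_kt})$, we thus have
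$$\big(\Phi z(t),\Phi z(T-t)\big)=\Lambda_tz+O\big(e^{-\nu(2L-t)}|z|\big),\qquad t\le L, \tag{10}$$
and likewise for time derivatives. In particular,
$$|\Phi z(t)|+|\partial_t\Phi z(t)|\le K\big(e^{-\nu t}+e^{-\nu(T-t)}\big)|z|. \tag{11}$$

Let $\bar z=(\bar Y(0),\bar Y(T))$. The path $X_z=\bar Y+\Phi(z_0+z-\bar z)$ equals $\bar Y$ on $J$ and is joined by bridges to the endpoints $z_0+z$. Using (7), and then the Markov property at the times $L$ and $T-L$, we obtain for every $f\ge0$
$$\mathbb Ef(X)=\chi_k\,e^{T\lambda(k)}\int_{\mathcal Z}\frac{dz}{(2\pi)^{\dim\mathcal Z/2}}\,e^{-\frac12\langle z,\mathcal B_kz\rangle}\,\mathbb E\big[(\Theta\,e^{-kS}f)(X_z)\big]. \tag{12}$$
The constant is $\chi_k=(\det C_k)^{-1/2}e^{\langle x_0,(B_k+kU_0)x_0\rangle}$ for a fixed start and $\chi_k=(\det C_k\det C_0)^{-1/2}$ for a Gaussian start. The remaining factor is
$$\Theta(X)=\frac{p_L(X(0),X(L))}{p_k^*(X(L))}\;\frac{p_L(X(T-L),X(T))}{p_k^*(X(T))}.$$
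Equation (12) is exact and does not require $\mathcal B_k>0$.

The first ratio in $\Theta$ compares two Gaussian densities at $X(L)$. Their means differ by $e^{-M_kL}X(0)$ and their covariances by $O(\|\Lambda_L\|^2)$. By time reversal, the second ratio is a similar comparison at $X(T-L)$, with means differing by $e^{-\hat M_kL}X(T)$. Writing $z'=(X(0),X(T))$ and $z_J=(X(L),X(T-L))$, we get
$$|\ln\Theta|\le K\big[\,|\Lambda_Lz'|^2+|\Lambda_Lz'|\,|z_J|+\|\Lambda_L\|^2(1+|z_J|^2)\big]. \tag{13}$$

### B. Fluctuations in the effective process

**Lemma.** *Let $k$ be admissible and let $Y=\bar Y+\Psi\omega$ on $[0,T]$. Here $\Psi$ is a deterministic linear map into continuous, piecewise $C^1$ paths that obeys (11), and $\omega\in\mathbb R^{2n}$ is jointly Gaussian with $\bar Y$, with bounded mean and covariance. Put*
$$N=\frac{S(Y)-T\lambda'(k)}{\sqrt{T\lambda''(k)}}.$$
*Then, for large $T$ and uniformly in $\Psi$ and $\omega$:*

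1. *The difference $R=S(Y)-S_{[0,T]}(\bar Y)$ satisfies $\mathbb Ee^{c|R|}\le K$.*
2. *$\mathbb EN=O(T^{-1/2})$, and $\mathbb Ee^{sN}\le Ke^{Ks^2}$ for $|s|\le c\sqrt T$.*
3. *$N$ has a continuous density, which converges uniformly to the standard normal density.*

*Proof.* By (3) and (11), $|R|\le K(|\omega|^2+\Xi^2)$, where
$$\Xi=|\bar Y(0)|+|\bar Y(T)|+\int_0^T\big(e^{-\nu t}+e^{-\nu(T-t)}\big)|\bar Y(t)|\,dt.$$
Jensen's inequality gives $\mathbb Ee^{c\Xi^2}\le K$, which proves item 1.

Next, compare (7) at $k$ and at $k+s$. The boundary terms are $O(|s|)$ times squares of Gaussian vectors with bounded covariance. Therefore
$$\ln\mathbb E\,e^{sS_{[0,T]}(\bar Y)}=T[\lambda(k+s)-\lambda(k)]+O(|s|),\qquad |s|\le c. \tag{14}$$
Together with item 1 and the Cauchy–Schwarz inequality, this gives item 2. It also shows that $N$ converges in distribution to $g$ and that its variance tends to 1.

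Since $S(Y)$ is a limit of quadratic polynomials in Gaussian variables, it can be written [19] as
$$S(Y)=\text{const}+\sum_j\mu_j(g_j^2-1)+\sum_jb_jg_j$$
with independent standard normal $g_j$. Item 2 forces $|\mu_j|\le K$. The variable $S_{[0,T]}(\bar Y)$ is even in the underlying Gaussians, so the linear part comes from $R$ alone and $\sum b_j^2\le K$. Hence $2\sum\mu_j^2\sim T\lambda''$. By concavity of the logarithm,
$$|\mathbb Ee^{itN}|\le\prod_j\Big(1+\frac{4\mu_j^2t^2}{T\lambda''}\Big)^{-1/4}\le\Big(1+\frac{Kt^2}{T}\Big)^{-cT}\le\frac1{1+ct^2}.$$
Fourier inversion and dominated convergence give item 3. ∎

### C. Conditioned process beyond the cut-off

In Secs. III C–E, $k$ is a cut-off, and
$$\bar a=\lambda'(k),\qquad \mathcal N=\ker\mathcal B_k\subset\mathcal Z,\qquad m=\dim\mathcal N.$$
The weight in (12) is flat along $\mathcal N$. We first show that moving along $\mathcal N$ always increases the observable.

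For $u=(x,y)\in\mathcal N$, let $q_L(u)=S(\Phi u)$. By (10), these quadratic forms converge to a limit $q$ at rate $O(e^{-\nu L})$. This limit is the sum of the contributions of two half-infinite paths:

- the path $e^{-M_kt}x$, $t\ge0$, whose control in (8) is $\rho=\sigma^{\mathsf T}G_k\phi$;
- the path $e^{\hat M_kt}y$, $t\le0$, whose control is $\rho=\sigma^{\mathsf T}(G_k+C_k^{-1})\phi$.

Along the second path, $\frac{d}{dt}\langle\phi,C_k^{-1}\phi\rangle=|\sigma^{\mathsf T}C_k^{-1}\phi|^2$. Applying (8) to both paths and using $\mathcal B_ku=0$, we find
$$2k\,q(u)=\langle x,C_0^{-1}x\rangle+\int_0^\infty|\sigma^{\mathsf T}G_ke^{-M_kt}x|^2dt+\int_0^\infty|\sigma^{\mathsf T}(G_k+C_k^{-1})e^{-\hat M_kt}y|^2dt. \tag{15}$$
The terms in $x$ are absent for a fixed start. The last integral is positive for $y\neq0$. Otherwise the second path would solve $\dot\phi=-M\phi$ and be unbounded as $t\to-\infty$. Thus $q$ is positive definite on $\mathcal N$, and so is $q_L$ for large $L$. We use the same letters for the matrices of these forms in an orthonormal basis of $\mathcal N$.

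We now build a path in three steps.

1. Draw a centered Gaussian vector $\zeta$ in the orthogonal complement of $\mathcal N$ in $\mathcal Z$, with inverse covariance $\mathcal B_k$ and independent of $\bar Y$. Put $Y=X_\zeta-\Phi v$, where $v\in\mathcal N$ is fixed by requiring $S(Y,\Phi u)=0$ for all $u\in\mathcal N$.
2. Draw an independent $\theta$ uniformly on the ellipsoid $\{q_L=1\}$. By this we mean the image under $q_L^{-1/2}$ of a uniform unit vector of $\mathcal N$.
3. Put $r=Ta-S(Y)$ and, when $r>0$,
$$\hat X=Y+\sqrt r\,\Phi\theta. \tag{16}$$

By (3) and (11), $v$ is Gaussian with bounded mean and covariance, so the Lemma applies to $Y$. The choice of $v$ gives
$$S(Y+\Phi u)=S(Y)+q_L(u),\qquad u\in\mathcal N. \tag{17}$$
Consequently $\hat X$ satisfies $A_T=a$ exactly, and it equals $\bar Y$ on $J$.

Let $h(r)=r^{m/2-1}/(m/2-1)!$ for $r>0$ and $h(r)=0$ otherwise, with factorials defined by the gamma function. We denote by $\hat P_{T,a}$ the distribution of $\hat X$ when the underlying probability is reweighted by $h(r)/\mathbb Eh(r)$. Finally, define
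$$\tau=(a-\bar a)\sqrt{T/\lambda''},\qquad \eta=\sqrt T\,\big\|\Lambda_L|_{\mathcal N}\big\|+\|\Lambda_L\|,\qquad \kappa=\frac{\chi_k}{\sqrt{\det'\mathcal B_k\;\det(2q)}},$$
where $\det'$ is the product of the nonzero eigenvalues.

**Result 1.** *Fix $\tau_0>0$ and $a_1>\bar a$. For large $T$ and $\eta\le c$, uniformly for $\tau\ge-\tau_0$ and $a\le a_1$,*
$$d_{\rm TV}(P_{T,a},\hat P_{T,a})\le K\eta. \tag{18}$$
*For $L=T/2$ this error is $O(e^{-cT})$, and*
$$p(A_T=a)=\kappa\,T\,e^{-T[ka-\lambda(k)]}\;\mathbb Eh(r)\,\big[1+O(e^{-cT})\big]. \tag{19}$$

*Proof.* In (12), split $z=\zeta+u'$ with $u'\in\mathcal N$. Then $X_z=Y+\Phi u$ with $u=u'+v$, and Lebesgue measure on $\mathcal N$ is invariant under this shift. In the polar coordinates $u=\sqrt r\,\theta$,
$$du=\pi^{m/2}(\det q_L)^{-1/2}\,h(r)\,dr\;\mathbb P(d\theta).$$
By (17), $S=S(Y)+r$. Changing variables from $r$ to $a$ gives the exact formula
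$$p(A_T=a)\,\mathbb E[f(X)\mid A_T=a]=\kappa_L\,T\,e^{-T[ka-\lambda(k)]}\;\mathbb E\big[h(r)\,\Theta(\hat X)f(\hat X)\big], \tag{20}$$
where $\kappa_L$ is $\kappa$ with $q_L$ in place of $q$. It remains to remove $\Theta$.

We have $r=\sqrt{T\lambda''}\,(\tau-N)$, so $r/T\le K(1+|N|)$. The endpoints of $\hat X$ are $z_0+\zeta-v+\sqrt r\,\theta$. Hence (13) gives $|\ln\Theta(\hat X)|\le K\eta V$ on $\{r>0\}$, where
$$V=1+|\zeta|^2+|v|^2+|N|+|\bar Y(L)|^2+|\bar Y(T-L)|^2.$$
Since $\mathbb Ee^{cV}\le K$, it follows that $\|(\Theta-1)1_{r>0}\|_3\le K\eta$.

The weight $h(r)$ is a constant multiple of $H=h(\tau-N)$. We claim that
$$\|H\|_{3/2}\le K(1+|\tau|)^{m/2-1}\le K\,\mathbb EH. \tag{21}$$
For the second inequality, note that $N\in[-\tau_0-2,-\tau_0-1]$ with probability at least $c$. On that event, $\tau-N$ is comparable to $1+|\tau|$.

For $m\ge2$, the first inequality follows from item 2 of the Lemma. For $m=1$, the bounded density of $N$ gives $\|H\|_{7/4}\le K$, which settles the case $\tau\le2$. For $\tau>2$, we have $H\le K\tau^{-1/2}$ on $\{N\le\tau/2\}$. The complement has probability at most $Ke^{-\tau/2}$, and Hölder's inequality controls its contribution.

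By (21) and Hölder's inequality, $\mathbb E[H|\Theta-1|]\le K\eta\,\mathbb EH$. Inserting this in (20) proves (18) and (19). The same bounds show that the right side of (20) is continuous in $a$ for bounded continuous $f$. Thus (20) defines $P_{T,a}$ for every $a$ in the stated range, as the limit of conditioning on shrinking intervals. ∎

### D. Density in the linear branch

Let $F_m(\tau)=\mathbb Eh(\tau-g)$.

**Result 2.** *For fixed $a>\bar a$,*
$$p(A_T=a)=\frac{\kappa\,(a-\bar a)^{m/2-1}}{(m/2-1)!}\;T^{m/2}\,e^{-T[ka-\lambda(k)]}\,\big[1+O(1/T)\big]. \tag{22}$$
*If $m=2$, the relative error is $O(e^{-cT})$. In the critical window, where $\tau$ is fixed,*
$$p(A_T=a)\sim\kappa\,T\,(T\lambda'')^{(m-2)/4}\,F_m(\tau)\,e^{-T[ka-\lambda(k)]}. \tag{23}$$

*Proof.* We use (19) with $h(r)=(T\lambda'')^{(m-2)/4}H$. For fixed $\tau$, items 2 and 3 of the Lemma give $\mathbb EH\to F_m(\tau)$, which is (23).

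For fixed $a>\bar a$, $\tau$ is of order $\sqrt T$. The event $|N|>\tau/2$ then has probability $O(e^{-cT})$, and its contribution is exponentially small by (21). On its complement, a Taylor expansion gives
$$\frac{H}{h(\tau)}=1-\frac{m-2}{2}\,\frac N\tau+O(1/T)\quad\text{in }L^1. \tag{24}$$
For $m=2$, $H$ is an indicator function and the remainder is $O(e^{-cT})$. Taking the mean and using $\mathbb EN=O(T^{-1/2})$ gives (22). ∎

The expansion (24) also shows that the reweighting in $\hat P_{T,a}$ can be dropped for fixed $a>\bar a$. The cost in total variation is $O(T^{-1/2})$, or $O(e^{-cT})$ when $m=2$. Steps 1–3 therefore generate conditioned paths from Gaussian variables alone.

### E. Bulk and boundary layers

Let $\Delta$ be the total variation distance between the conditioned process and $\bar Y$, both restricted to $J=[L,T-L]$.

**Result 3.**

*(a) Let $L=o(T)$ and $\eta\to0$. For fixed $a>\bar a$,*
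$$\Delta=\frac{|m-2|+o(1)}{2(a-\bar a)}\sqrt{\frac{\lambda''}{2\pi T}}+O(\eta). \tag{25}$$
*If $m=2$, then $\Delta=O(\eta+e^{-cT})$.*

*(b) Let $L=o(T)$ and $\eta\to0$. For fixed $\tau$,*
$$\Delta\to\frac12\,\mathbb E\left|\frac{h(\tau-g)}{F_m(\tau)}-1\right|. \tag{26}$$

*(c) For fixed $a>\bar a$, the conditioned process satisfies*
$$\frac1{\sqrt T}\big(X(t),X(T-t)\big)\;\to\;\sqrt{a-\bar a}\;\Lambda_t\theta \tag{27}$$
*in distribution, as a process on bounded intervals of $t$, with $\theta$ uniform on $\{q=1\}$. Moreover, $\Delta\to1$ whenever $\sqrt T\,\|\Lambda_L|_{\mathcal N}\|\to\infty$.*

*Proof.* Let $\mathcal F_J$ be the $\sigma$-field generated by $\bar Y$ on $J$. Since $\hat X=\bar Y$ on $J$, Result 1 gives
$$\Delta=\frac12\,\mathbb E\left|\frac{\mathbb E[H\mid\mathcal F_J]}{\mathbb EH}-1\right|+O(\eta).$$
The variable $N_J=[S_J(\bar Y)-|J|\lambda']/\sqrt{T\lambda''}$ is $\mathcal F_J$-measurable. Item 1 of the Lemma and (14), applied to the two outer intervals, give $\|N-N_J\|_2=O(\sqrt{L/T})\to0$. Hence $\mathbb E\big|\mathbb E[N\mid\mathcal F_J]\big|\to\sqrt{2/\pi}$, and (a) follows from (24).

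For (b), items 2 and 3 of the Lemma allow us to approximate $H$ in $L^1$, uniformly in large $T$, by a bounded Lipschitz function of $N$. In that function $N$ can be replaced by $N_J$. Therefore $\mathbb E[H\mid\mathcal F_J]-H\to0$ in $L^1$, which gives (26).

For (c), apply Result 1 with $T/2$ in place of $L$. By (24) the reweighting is negligible, and $r/T\to a-\bar a$ in probability. By (10) and (16), the pair $(\hat X(t),\hat X(T-t))$ differs from $\sqrt r\,\Lambda_t\theta$ by a term that is bounded in probability. This holds uniformly on bounded intervals of $t$, and also at any single $t\le T/2$. The first statement gives (27).

The distribution of $\theta$ gives no mass to proper subspaces of $\mathcal N$. So if $\sqrt T\|\Lambda_L|_{\mathcal N}\|\to\infty$, the conditioned values at the ends of $J$ diverge in probability. Those of $\bar Y$ do not, and thus $\Delta\to1$. ∎

This answers the question of [3]. The effective process in the linear branch is the diffusion with drift $-M_kx$ at the cut-off, whatever the value of $a>\bar a$. It is preceded or followed by a layer that follows the noiseless effective dynamics, forward in time at the start and time-reversed at the end.

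Parts (a) and (c) fix the width of these layers. If $\|\Lambda_t|_{\mathcal N}\|=e^{-\nu_*t+o(t)}$, the distance $\Delta$ drops from 1 to 0 at $L\sim\ln T/(2\nu_*)$. If both matrices in (6) are singular, with kernels of dimensions $m_0$ and $m_1$, the initial layer carries a fraction of the excess that is Beta$(m_0/2,m_1/2)$ distributed.

The limit in (26) tends to 0 as $\tau\to\infty$ and to 1 as $\tau\to-\infty$. For $m=2$ it equals $\mathbb P(g>\tau)$.

### F. Below the cut-off

The regular regime behaves like the conditioned sums of independent variables studied by Diaconis and Freedman [20]. We include it to show the contrast with Result 3.

**Result 4.** *Let $k$ be regular and $a=\lambda'(k)$. Then*
$$p(A_T=a)\sim\chi_k\sqrt{\frac{T}{2\pi\lambda''\det\mathcal B_k}}\;e^{-T[ka-\lambda(k)]}.$$
*If $|J|/T\to\vartheta\in[0,1]$, then $\Delta$ converges to the total variation distance between centered normal distributions with variances $1$ and $1-\vartheta$. This limit is zero only for $\vartheta=0$.*

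*Proof.* Suppose first that $\vartheta<1$. Let $\tilde P$ be the original distribution reweighted by $e^{kS}$, which has the same conditioned distribution. Since $\mathcal B_k>0$, (12) and (13) give
$$\mathbb Ee^{kS}\sim\chi_k\,e^{T\lambda(k)}(\det\mathcal B_k)^{-1/2}.$$
They also show that, on $J$, the distance between $\tilde P$ and the distribution of $\bar Y$ tends to zero.

By (7), the path under $\tilde P$ is a bridge between Gaussian endpoints with bounded mean and covariance. The Lemma applies to such a bridge, and its item 3 gives the density formula.

Given the path on $J$, the two outer pieces are independent bridges of the same kind. The Lemma applies to each, uniformly for bounded $X(L)$ and $X(T-L)$. Write $\varphi_s$ for the centered normal density of variance $s$. By Bayes' formula, the density of $P_{T,a}$ relative to $\tilde P$ on $J$ converges in distribution to $\varphi_{1-\vartheta}(\sqrt\vartheta\,g)/\varphi_1(0)$. This limit has mean 1, so the densities are uniformly integrable and
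$$\Delta\to\tfrac12\,\mathbb E\big|\varphi_{1-\vartheta}(\sqrt\vartheta\,g)/\varphi_1(0)-1\big|,$$
which is the stated distance. The case $\vartheta=1$ follows because $\Delta$ increases with $J$. ∎

It remains to check that there is no third regime. Let $k_*$ be the supremum of the $k$ for which all of $[0,k]$ is regular. Suppose that $k_*<\infty$ and that $\lambda'$ is bounded on $[0,k_*)$. We claim that $k_*$ is a cut-off.

Apply (8) to fixed controls that steer $0$ to $x$, and $x$ to $0$, in unit time. This bounds $\langle x,B_kx\rangle$ from both sides, so $B_k$ is bounded. By (9), $\mathbb E|\sigma^{\mathsf T}G_k\bar Y|^2$ is bounded too. Since $\bar Y$ solves the stable equation (1) with the added force $DG_k\bar Y$, the covariance $C_k$ is bounded.

A limit point of $(B_k,C_k)$ as $k\uparrow k_*$ therefore solves (4) and (5), with $C_{k_*}\ge0$. If $M_{k_*}^{\mathsf T}\psi=\mu\psi$ with $\psi\ne0$, then (5) and controllability give
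$$2\operatorname{Re}\mu\;\psi^\dagger C_{k_*}\psi=|\sigma^{\mathsf T}\psi|^2>0.$$
Hence $k_*$ is admissible. The matrix $\mathcal B_{k_*}$ is semidefinite by continuity and singular by the maximality of $k_*$, which proves the claim.

In the other cases, either $\lambda'(k)\to\infty$ as $k\uparrow k_*$, or $k_*=\infty$ and Chernoff's bound makes the rate function infinite above $\lambda'(\infty)$. Applied to $\pm A_T$, Results 1–4 thus cover every $a$ in the interior of the set where the rate function is finite.

## IV. Applications

### A. Entropy production in any dimension

Let $D$ be invertible, and consider the entropy production
$$\mathcal E_T=-\frac2T\int_0^T\langle D^{-1}MX,\circ\,dX\rangle$$
of an irreversible linear SDE, with stationary mean $e^*>0$. For $A_T=-\mathcal E_T$, we have $Q=0$,
$$\Gamma=D^{-1}M-M^{\mathsf T}D^{-1},\qquad U_1=-U_0=\tfrac12(D^{-1}M+M^{\mathsf T}D^{-1}).$$
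Equation (4) reads $M_k^{\mathsf T}D^{-1}M_k=M^{\mathsf T}D^{-1}M$. At $k=1$ it is solved by $2B_1=2U_1-C^{-1}$, which gives
$$M_1=CM^{\mathsf T}C^{-1},\qquad \hat M_1=M,\qquad C_1=C,\qquad \lambda(1)=0.$$
It follows that $\mathcal B_1^{\rm fin}=0$ and $\mathcal B_1^{\rm in}=C_0^{-1}+C^{-1}>0$. Thus $k=1$ is a cut-off with $m=n$. The effective process is the time reversal of the stationary diffusion, so $\bar a=e^*$. By (15), $q$ solves
$$M^{\mathsf T}q+qM=2M^{\mathsf T}D^{-1}M.$$

Conditioned on any value $\mathcal E_T=e<-e^*$, the bulk of the path is therefore the stationary process run backward in time. It ends with the reversed relaxation
$$X(T-t)\simeq\sqrt{T(|e|-e^*)}\;e^{-Mt}\theta.$$
For a fixed start, Result 2 gives
$$p(\mathcal E_T=e)=\frac{e^{-\frac12\langle x_0,C^{-1}x_0\rangle}\,(|e|-e^*)^{n/2-1}}{(n/2-1)!\,\sqrt{\det C\,\det(2q)}}\;T^{n/2}\,e^{Te}\,\big[1+O(1/T)\big].$$

### B. Transverse diffusions and the Brownian gyrator

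In the plane the prefactor simplifies. Choose coordinates in which $D$ is the identity, and let $\alpha=M_{12}-M_{21}$. Then
$$C=\frac{1+\det M\,(M^{\mathsf T}M)^{-1}}{2\operatorname{Tr}M},\qquad e^*=2\operatorname{Tr}(M^{\mathsf T}MC)-\operatorname{Tr}M=\frac{\alpha^2}{\operatorname{Tr}M}.$$
Moreover $q=2M^{\mathsf T}C'M$, where $C'$ is $C$ with $M$ transposed. Consequently,
$$\sqrt{\det C\,\det(2q)}=4\det M\det C=1+\frac{e^*}{\operatorname{Tr}M}.$$
Since $m=2$, every irreversible planar diffusion, including both models of [3], satisfies
$$p(\mathcal E_T=e)=\frac{\operatorname{Tr}M}{\operatorname{Tr}M+e^*}\;e^{-\frac12\langle x_0,C^{-1}x_0\rangle}\;T\,e^{Te}\,\big[1+O(e^{-cT})\big],\qquad e<-e^*.$$

For the transverse diffusion with confinement $\gamma$, rotation rate $\xi$ and noise amplitude $\epsilon$, we have $e^*=2\xi^2/\gamma$. The conditioned particle rotates backward at rate $|\xi|$, however negative $e$ is. During a final period of length about $\ln T/(2\gamma)$, it spirals out in a uniformly distributed direction to the distance
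$$\epsilon\sqrt{\frac{\gamma T(|e|-e^*)}{\gamma^2+\xi^2}}.$$

### C. Power injected into an underdamped oscillator

Our last example has degenerate noise:
$$dX_1=X_2\,dt,\qquad dX_2=-(\omega_0^2X_1+\gamma X_2)\,dt+\epsilon\,dW,$$
started in its stationary state. Its energy is $\frac12\langle X,EX\rangle$ with $E=\operatorname{diag}(\omega_0^2,1)$. The injected power
$$\mathcal P_T=\frac\epsilon T\int_0^TX_2\circ dW$$
has a linear branch below $\epsilon^2/6$, as found by Farago [4].

For $A_T=-\mathcal P_T$, the energy balance gives $Q=\operatorname{diag}(0,-\gamma)$, $\Gamma=0$ and $U_0=-U_1=E/2$. At $k=4\gamma/\epsilon^2$, substitution in (4)–(6) and (15) gives
$$B_k=-\frac{\gamma}{\epsilon^2}E,\qquad \lambda(k)=-\gamma,\qquad \mathcal B_k^{\rm in}=0,\qquad \mathcal B_k^{\rm fin}=\frac{8\gamma}{\epsilon^2}E,\qquad q=\frac E3.$$
The effective process is the same oscillator with friction $3\gamma$.

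Conditioned on $\mathcal P_T=w<\epsilon^2/6$, the oscillator starts with energy close to $\frac32T(\epsilon^2/6-w)$ and a uniformly distributed phase. It relaxes with the tripled friction and keeps that friction throughout the bulk. The density is
$$p(\mathcal P_T=w)=\frac{9\gamma T}{4\epsilon^2}\,e^{-\gamma T(1-4w/\epsilon^2)}\,\big[1+O(e^{-cT})\big].$$

## V. Conclusions

A linear diffusion conditioned on a quadratic or current-type observable has an effective process throughout the linear branch of the rate function. The Riccati solution at the cut-off gives the bulk dynamics. The kernel of the boundary matrix gives the layers, the power of $T$ in the density and the accuracy of the approximation. Because the layers absorb the constraint, the bulk is asymptotically unconstrained.

We have not treated observables that mix linear and quadratic terms, or Gaussian initial states with nonzero mean. These can add a linear term along $\mathcal N$ to the exponent in (12), which would bias the direction of the layer. It also remains open whether the total variation statement extends to the nonlinear diffusions whose linear branches were established in [8].
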